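\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Amax}{A_\mathrm{max}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\en}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
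\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\title{A spectral theorem for complex Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex Jacobi matrix, spectral resolution, linear resolvent growth, generalised eigenvectors, quadratic estimates}
\subjclass[2020]{Primary: 47B36. Secondary: 47B40, 47A60.}

\begin{document}

\begin{abstract}
We prove that a complex Jacobi matrix, bounded or not, can be written as $\int_\RR \lambda \, dE(\lambda)$
with a uniformly bounded spectral family $E$ if and only if its spectrum is real and its resolvent is
$O(|\Im z|^{-1})$. No regularity or growth condition is imposed on the entries. We also show that Riesz
projections exist for contours crossing the continuous spectrum, provided that the resolvent grows linearly
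along the contour. Both statements are false for general Hilbert space operators, and the first one cannot
be improved to similarity to a self-adjoint operator. They follow from a quadratic estimate which holds for
every complex Jacobi matrix. Its proof is based on Gram matrices of generalised eigenvectors and on rational
extrapolation from a self-adjoint problem.
\end{abstract}

\maketitle

\section{Introduction}
Let $(a_n : n \in \NN_0)$ and $(b_n : n \in \NN_0)$ be complex sequences, the first one without zeros.
The corresponding \emph{complex Jacobi matrix} $\calA$ acts on arbitrary sequences by
\[
	(\calA u)_0 = b_0 u_0 + a_0 u_1, \qquad
	(\calA u)_n = a_{n-1} u_{n-1} + b_n u_n + a_n u_{n+1}, \quad (n \geq 1).
\]
We write $A$ for the closure in $\ell^2 = \ell^2(\NN_0)$ of its restriction to finitely supported
sequences, and $\Amax$ for its restriction to $\{u \in \ell^2 : \calA u \in \ell^2\}$. When these two
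operators coincide, $\calA$ is said to be \emph{proper}.

A proper matrix with real entries is self-adjoint. The Spectral Theorem then provides spectral projections,
and subordinacy theory reads off their properties from the solutions of the recurrence relation (see, e.g.
\cite{JL, Simon}). For complex entries the basic operator theory is presented in \cite{Beckermann}, and the
resolvent set of a bounded matrix is described in \cite{AKV}. In \cite{Swiderski}, \'Swiderski obtained, for
several classes of complex matrices, the bounds
\begin{equation} \label{eq:bounds}
	c^{-1} \big( |u_0|^2 + |u_1|^2 \big) \leq |a_n| \big( |u_n|^2 + |u_{n+1}|^2 \big)
	\leq c \big( |u_0|^2 + |u_1|^2 \big)
\end{equation}
for the generalised eigenvectors associated with the points of an interval. Under the Carleman condition he
concluded that the interval lies in the spectrum and contains no eigenvalues. He also pointed to the loss of
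the Spectral Theorem as the central difficulty of the subject.

The bounds \eqref{eq:bounds} do not restore this theorem. For $a_n = \sqrt{n+1}$ and $b_n = i(-1)^n$ they
hold on every compact subset of $\RR$ (see \cite[Corollaries 6.3 and 6.6]{Swiderski}). However,
$A^2 = A_0^2 - \Id$, where $A_0$ is the Jacobi operator of the Hermite polynomials, so non-real spectrum
accumulates at zero. In this article we determine exactly when the Spectral Theorem survives.

We need some terminology. For $z \in \CC$ let $p(z)$ and $q(z)$ be the sequences determined by
\[
	(\calA - z) p(z) = 0, \quad p_0(z) = 1, \qquad (\calA - z) q(z) = e_0, \quad q_0(z) = 0.
\]
Their non-zero linear combinations are the \emph{generalised eigenvectors} associated with $z$.
A \emph{spectral family} is a uniformly bounded family $(E(\lambda) : \lambda \in \RR)$ of projections, not
necessarily orthogonal, such that $E(\lambda) E(\mu) = E(\min\{\lambda, \mu\})$, and which in the strong
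topology is right-continuous, has left limits, and tends to $0$ at $-\infty$ and to $\Id$ at $+\infty$.
We call it a \emph{spectral resolution} of $A$ if $\sigma(A) \subset \RR$ and
$A = \int \lambda \, dE(\lambda)$, in the sense that
\begin{equation} \label{eq:resolution}
	(A - z)^{-1} f = \int_\RR \frac{dE(\lambda) f}{\lambda - z}
	= \int_\RR \frac{E(\lambda) f}{(\lambda - z)^2} \, d\lambda,
	\quad (f \in \ell^2,\ z \in \CC \setminus \RR).
\end{equation}
This form of the Spectral Theorem goes back to Smart \cite{Smart} and Ringrose \cite{Ringrose}.

Our main result is the following.
\begin{maintheorem} \label{thm:A}
For every complex Jacobi matrix the following conditions are equivalent.
\begin{enumerate}[(a)]
\item $A$ has a spectral resolution.
\item $\sigma(A) \subset \RR$ and $K := \sup_{z \notin \RR} |\Im z| \, \|(A - z)^{-1}\| < \infty$.
\item $\calA$ is proper, and there are $C > 0$ and a function $m : \CC \setminus \RR \to \CC$ such that
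\[
	\bigg( \sum_{k=0}^n |p_k(z)|^2 \bigg) \bigg( \sum_{k=n}^\infty |q_k(z) + m(z) p_k(z)|^2 \bigg)
	\leq \frac{C}{|\Im z|^2}, \quad (n \geq 0,\ z \in \CC \setminus \RR).
\]
\end{enumerate}
In this case $\pi^{-1} K \leq \sup_\lambda \|E(\lambda)\| \leq c K^c$, where $c$ is an absolute constant.
\end{maintheorem}

The content of the theorem is that (b) implies (a). For general operators this is false, by examples of the
type given by McIntosh and Yagi \cite{MY}. Indeed, take a Schauder basis of a Hilbert space for which the
projection onto the vectors with odd indices is unbounded, and multiply the $n$th vector by $(-2)^n$.

Condition (b) is known as \emph{linear resolvent growth}. It has been studied mostly as a test for similarity
to a normal operator. The test is valid for contractions with finite defects whose spectrum is not the whole
disc \cite{BN}, and for non-negative indefinite Sturm--Liouville operators with an odd weight and even
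remaining coefficients \cite{Kostenko}. It fails for rank one perturbations of unitary operators \cite{NT}.
In Proposition~\ref{prop:sharp} we show that it fails for bounded Jacobi matrices as well. Hence the spectral
family in (a) cannot be replaced by a countably additive spectral measure.

The next theorem is a local counterpart of Theorem~\ref{thm:A}, in which the spectrum may have any shape.
\begin{maintheorem} \label{thm:B}
Let $D$ be the interior of a simple closed polygon. Suppose that
$\partial D \cap \sigma(A) = \{\lambda_1, \ldots, \lambda_l\}$, that no $\lambda_j$ is a vertex of $D$ or
an eigenvalue of $A$, and that $\|(z - A)^{-1}\| = O(|z - \lambda_j|^{-1})$ as $z \to \lambda_j$ along
$\partial D$. Then
\[
	P = \frac{1}{2 \pi i} \, \mathrm{p.v.} \int_{\partial D} (z - A)^{-1} \, dz
\]
exists in the strong topology and is a bounded projection commuting with $A$. The spectrum of
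$A|_{\Ran P}$ is contained in $\overline{D}$, and the spectrum of $A|_{\Ker P}$ is disjoint from $D$.
\end{maintheorem}

Both theorems follow from an estimate which has no hypotheses on the matrix.
\begin{maintheorem} \label{thm:C}
There are absolute constants $c$ and $N$ with the following property. Let $\calA$ be a complex Jacobi matrix,
$\lambda \in \CC$ and $K \geq 1$. Set $R(z) = (z - \lambda)(z - A)^{-1}$ and
\[
	\Delta_j = \big\{ z \notin \sigma(A) : 2^j \leq |z - \lambda| \leq 2^{j+1},\ \|R(z)\| \leq K \big\}.
\]
Then\footnote{The supremum over the empty set is zero.}
\[
	\sum_{j \in \ZZ} \, \sup_{z, w \in \Delta_j} \|R(z) f - R(w) f\|^2 \leq c K^N \|f\|^2,
	\quad (f \in \ell^2).
\]
\end{maintheorem}

For first order systems $B \frac{d}{dx}$ with $B$ and $B^{-1}$ bounded, quadratic estimates of this kind
are due to Coifman, McIntosh and Meyer \cite{CMM} and to Auscher, McIntosh and Nahmod \cite{AMN}. Here the
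role of the coefficient is played by products of generalised eigenvectors. They may grow, decay and
oscillate arbitrarily, so neither ellipticity nor a doubling condition is available.

Let us describe the proof of Theorem~\ref{thm:C}. We couple $A$ with $A^*$ by means of a parameter $s$.
The value $s = 0$ corresponds to the resolvent of $A$, whereas for $s \geq 2$ there is a positive problem
whose quadratic estimate is a telescoping sum. At each scale we cover the half-line by intervals on which the
solution of the positive problem is close to a rational function of $s$ of bounded degree. Lagrange
interpolation carries the estimate to non-real $s$, and the maximum principle carries it to $s = 0$. The main
difficulty is to choose the endpoints of the intervals so that the errors are square summable over the scales.
Extrapolation of a rational function of bounded degree was used by Culiuc and Treil \cite{CT} to prove the
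matrix Carleson embedding theorem. Scales defined through Gram determinants are familiar in the
self-adjoint theory, see \cite{LRW} and compare \cite{JL}.

The article is organised as follows. Section~\ref{sec:2} contains preliminaries. In Section~\ref{sec:3} we
express $A$ in terms of generalised eigenvectors, and in Section~\ref{sec:4} we construct the covering.
The main theorems are proved in Section~\ref{sec:5}. In Section~\ref{sec:6} we apply them to absolute
continuity under \eqref{eq:bounds}, to bases of eigenvectors and to the holomorphic functional calculus, and
we give the example announced above.

\subsection*{Notation}
The standard basis of $\ell^2$ is $(e_n : n \in \NN_0)$. Inner products are linear in the first variable,
$X^t$ is the transpose of $X$, and $|\xi|$ is the Euclidean norm of $\xi$. We identify a sequence $u$ with the
step function $x \mapsto u_{\lfloor x \rfloor}$ on $[0, \infty)$, and we write $\|\cdot\|_I$ for the norm of
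$L^2(I)$. The letter $c$ stands for positive constants, not always the same, which do not depend on $\calA$.

\section{Preliminaries} \label{sec:2}
\subsection{Complex symmetry}
For an operator $X$ on $\ell^2$ let $\overline{X} u = \overline{X \overline{u}}$. Directly from the
definitions, $A^* = \overline{\Amax}$. If $A - z$ is bijective, then so is its extension $\Amax - z$, and
the two must be equal. Thus, whenever $\sigma(A) \neq \CC$, the matrix $\calA$ is proper,
$A^* = \overline{A}$, and
\begin{equation} \label{eq:sym}
	\sum_{n \geq 0} (Au)_n v_n = \sum_{n \geq 0} u_n (Av)_n, \quad (u, v \in \Dom(A)).
\end{equation}

\subsection{Spectral families}
Continuous functions of bounded variation can be integrated over compact intervals with respect to a spectral
family, and the integral is multiplicative (see \cite[Chapter 17]{Dowson}). We use the following version of
the Smart--Ringrose theorem, see \cite[Section 2]{BG}.
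\begin{theorem}[Berkson \& Gillespie] \label{thm:BG}
Let $U$ be an invertible operator on a reflexive Banach space. Suppose that
$\|Q(U)\| \leq M (|Q(1)| + \var Q)$ for all trigonometric polynomials $Q$, where $\var Q$ is the variation
over the unit circle. Then there is a spectral family $\Phi$ with $\Phi(0-) = 0$, $\Phi(2\pi-) = \Id$ and
$\Ran \Phi(0) = \Ker(U - \Id)$, such that
\begin{equation} \label{eq:BG}
	Q(U) = Q(1) \Id - \int_0^{2\pi} \Phi(\theta) \, dQ(e^{i\theta}).
\end{equation}
\end{theorem}
By \eqref{eq:BG}, $\|\int \Phi h\| \leq M \|h\|_{L^1}$ for every $h$ of mean zero. Hence
$\|\Phi(\theta) - \Phi(0)\| \leq 2M$ for $0 \leq \theta < 2\pi$.

\subsection{Rational functions}
\begin{lemma} \label{lem:rational}
Let $\mu_1, \ldots, \mu_n \in [0,1]$, let $P$ be a polynomial of degree at most $n$ with coefficients in a
normed space, and let $h(s) = P(s) \prod_{l=1}^n (1 + (s-2)\mu_l)^{-1}$. Then, with $C_n$ depending only on $n$,
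\[
	\|h(s)\| \leq C_n |\Im s|^{-n} \sum_{k=2}^{n+2} \|h(k)\|, \quad (|s| \leq 1,\ s \notin \RR).
\]
\end{lemma}
\begin{proof}
By Lagrange interpolation, $\|P(s)\|$ is bounded by a multiple of $\sum_{k=2}^{n+2} \|P(k)\|$, and
$\|P(k)\| \leq (n+1)^n \|h(k)\|$. Considering separately $\mu_l \leq 1/6$ and $\mu_l > 1/6$ we get
$|1 + (s-2)\mu_l| \geq |\Im s|/6$.
\end{proof}

\section{Generalised eigenvectors} \label{sec:3}
From now until the end of the proof of Theorem~\ref{thm:C} we assume that $\sigma(A) \neq \CC$. Set
\[
	V_n = \big( p_n(0), q_n(0) \big), \qquad V(x) = V_{\lfloor x \rfloor}, \qquad
	J = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}.
\]
Then $V_n J V_n^t = 0$, and the constancy of the Wronskian reads $a_n V_{n+1} J V_n^t = 1$.

Let $I \subset (0, \infty)$ be an interval. A \emph{state} on $I$ is a locally absolutely continuous function
$Y : \overline{I} \to \CC^2$ such that
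\[
	Y' = J V^t f_Y
\]
for a scalar function $f_Y$. If $0 \in \overline{I}$, we also require that the second coordinate of $Y(0)$
vanishes. We set $u_Y = VY$ and
\[
	\en{Y}_{t,I}^2 = \|u_Y\|_I^2 + t^2 \|f_Y\|_I^2, \quad (t > 0).
\]
By $\calY(I)$ we denote the space of states for which this quantity is finite. We omit $I$ when
$I = (0, \infty)$.

\begin{lemma} \label{lem:state}
For every sequence $u$ there is a state $Y$ with $Y(0) = (u_0, 0)^t$, $u_Y = u$ and $f_Y = \calA u$.
Conversely, if $Y \in \calY$, then $u_Y \in \Dom(A)$ and $(A u_Y)_n = \int_n^{n+1} f_Y$.
\end{lemma}
We call the state from the first assertion \emph{the state of $u$}.
\begin{proof}
Let $Y_0 = (u_0, 0)^t$, and for $n \geq 1$ define $Y_n$ by $V_{n-1} Y_n = u_{n-1}$ and $V_n Y_n = u_n$.
The recurrence relation gives
\[
	V_n (Y_{n+1} - Y_n) = 0, \qquad a_n V_{n+1} (Y_{n+1} - Y_n) = (\calA u)_n.
\]
Hence $Y_{n+1} - Y_n = J V_n^t (\calA u)_n$, and it is enough to interpolate linearly. Conversely, for any
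state $(VY)' = 0$ on $(n, n+1)$. So $u = u_Y$ is a sequence and $Y(n) = Y_n$. Since $\calA$ is proper, the
conclusion follows.
\end{proof}

For a bounded interval $I$ and $\xi \in \CC^2$ we define
\[
	G(I) = \int_I V^* V, \qquad \tau(I) = \sqrt{\det G(I)}, \qquad
	|\xi|_I = \|V\xi\|_I = \langle G(I) \xi, \xi \rangle^{1/2}.
\]
By Hadamard's inequality,
\begin{equation} \label{eq:det}
	\tau(I) \, |\zeta^t J \xi| = \tau(I) \, |\det(\xi, \zeta)| \leq |\xi|_I |\zeta|_I.
\end{equation}
In view of \eqref{eq:sym}, the sequences $p(0)$ and $q(0)$ cannot both belong to $\ell^2$. Since
$G((x, x+2))$ is invertible, we obtain
\begin{equation} \label{eq:infinite}
	\lim_{y \to \infty} \tau((x,y)) = \infty, \quad (x \geq 0).
\end{equation}

\begin{lemma} \label{lem:basic}
Let $I = (\alpha, \beta)$ be bounded.
\begin{enumerate}[(a)]
\item If $Y \in \calY(I)$ and $x, y \in \overline{I}$, then both $\|u_Y - V Y(y)\|_I$ and $|Y(x) - Y(y)|_I$
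are at most $\sqrt{2} \, \tau(I) \|f_Y\|_I$.
\item If $\alpha > 0$ and $\tau(I) > 0$, then for every $\xi \in \CC^2$ there is $Y \in \calY(I)$, depending
linearly on $\xi$, with $Y(\alpha) = 0$, $Y(\beta) = \xi$ and $\tau(I) \|f_Y\|_I = |\xi|_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the Schwarz inequality and the identity
$\int_I \int_I |V(x) J V(y)^t|^2 \, dx \, dy = 2 \det G(I)$. For (b) write $G = G(I)$ and take
$f_Y = \overline{V} \, \overline{G}^{-1} J^{-1} \xi$. Then $\int_I J V^t f_Y = \xi$, and the norm of $f_Y$ is
computed from $J \overline{G}^{-1} J^{-1} = G / \det G$.
\end{proof}

In particular, if $I$ contains an interval with $\tau > 0$, then $\calY(I)$ is a Hilbert space on which the
evaluations $Y \mapsto Y(x)$ are continuous.

For $Y, Z \in \calY((\alpha, \beta))$ differentiation gives Green's formula
\begin{equation} \label{eq:green}
	\int_\alpha^\beta (u_Y f_Z - f_Y u_Z) = \big[ Z^t J Y \big]_\alpha^\beta.
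\end{equation}
The endpoint $0$ contributes nothing, by the boundary condition. Neither does the endpoint $\infty$. Indeed,
by Lemma~\ref{lem:basic}(b) the states $Y$ and $Z$ agree near $\infty$ with elements of $\calY$, and for those
the integral over $(0, \infty)$ vanishes by Lemma~\ref{lem:state} and \eqref{eq:sym}.

\section{A covering of the half-line} \label{sec:4}
Throughout this section $t > 0$ is fixed.

\subsection{Cells, peaks and blocks}
By \eqref{eq:infinite} and continuity, there are points $0 = x_0 < x_1 < \ldots$ tending to $\infty$ such
that the \emph{cells} $I_k = (x_k, x_{k+1})$ satisfy $\tau(I_k) = t$. We abbreviate $|\xi|_k = |\xi|_{I_k}$.
A cell $I_k$ is a \emph{peak} if $k \geq 1$ and there are $\xi, \xi' \in \CC^2$ such that
\begin{equation} \label{eq:peak}
	|\xi|_k = |\xi'|_k = 1, \qquad |\xi - \xi'|_k \leq \tfrac{1}{8}, \qquad
	|\xi|_{k-1} \leq 4, \qquad |\xi'|_{k+1} \leq 4.
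\end{equation}
A \emph{block} is either a single peak, or the interval formed by a maximal run of consecutive cells which
are not peaks. We list the blocks from left to right as $B_0, B_1, \ldots$. If the list is finite, its last
member is unbounded, and we regard the further blocks as empty.

A block may contain any number of cells, but it satisfies the same Poincar\'e inequality as one cell.
\begin{lemma} \label{lem:poincare}
Let $B$ be a block or a subinterval of a cell. For every $Y \in \calY(B)$ there is $\xi \in \CC^2$ such that
$\|u_Y - V\xi\|_B \leq c t \|f_Y\|_B$.
\end{lemma}
\begin{proof}
For subintervals of cells this is Lemma~\ref{lem:basic}(a). If $k \geq 1$ and $I_k$ is not a peak, then
\begin{equation} \label{eq:nonpeak}
	|\xi|_k \leq 16 |\xi - \xi'|_k + \tfrac{4}{15} \big( |\xi|_{k-1} + |\xi'|_{k+1} \big),
	\quad (\xi, \xi' \in \CC^2).
\end{equation}
Indeed, suppose that $|\xi - \xi'|_k < |\xi|_k / 16$. Then $|\xi'|_k \geq \frac{15}{16} |\xi|_k$, and the
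normalised vectors satisfy the first two conditions in \eqref{eq:peak}. So they violate one of the last two.

Let $B = (\alpha, \beta)$ be a bounded run of cells which are not peaks. By duality, it suffices to estimate
$\int_B u_Y g$ for $g \in L^2(B)$ such that $\int_B V^t g = 0$. Extend $g$ by zero and set
$Z(x) = \int_0^x J V^t g$. This state vanishes outside $B$. Let
\[
	\nu_k = |Z(x_k)|_k, \qquad \gamma_k = \sqrt{2} \, t \|g\|_{I_k}.
\]
We apply \eqref{eq:nonpeak} to $Z(x_k)$ and $Z(x_{k+1})$. By Lemma~\ref{lem:basic}(a), for
$\alpha < x_k < \beta$,
\[
	\nu_k \leq 16 \gamma_k + \gamma_{k-1} + \tfrac{4}{15} (\nu_{k-1} + \nu_{k+1}),
\]
whereas $\nu_k = 0$ for other $k$. Thus $\|\nu\|_{\ell^2} \leq c \|\gamma\|_{\ell^2}$. Since
$\|u_Z\|_{I_k} \leq \nu_k + \gamma_k$, we get $\|u_Z\| \leq c t \|g\|$, and by \eqref{eq:green}
\[
	\Big| \int_B u_Y g \Big| = \Big| \int_B f_Y u_Z \Big| \leq c t \|f_Y\|_B \|g\|.
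\]
An unbounded block is exhausted by bounded runs. The corresponding vectors $\xi$ stay bounded, because the
Gram matrix of the first cell is invertible, and any limit point has the required property.
\end{proof}

\subsection{Cut points}
We are going to show that near each peak the half-line can be cut at a small cost. Let
$\mu(I) = \int_I |V|^2 = \tr G(I)$, and let $\kappa(I)$ be the smaller eigenvalue of $G(I)$.

\begin{lemma} \label{lem:thirds}
Every bounded interval $I$ contains an interval $I'$ with $\mu(I') = \frac{2}{3} \mu(I)$ and
$\kappa(I') \geq \kappa(I)/10$.
\end{lemma}
\begin{proof}
Divide $I$ into consecutive intervals $L_1, L_2, L_3$ of equal measure $\mu$. Let $\kappa$ be the larger of
$\kappa(L_1 \cup L_2)$ and $\kappa(L_2 \cup L_3)$. Choose unit vectors with
$|\xi|_{L_1 \cup L_2}^2 \leq \kappa$ and $|\zeta|_{L_2 \cup L_3}^2 \leq \kappa$, and set
$d = |\det(\xi, \zeta)|$. By Cramer's rule, $d |V| \leq |V\xi| + |V\zeta|$ pointwise, so
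$d^2 \mu(L_2) \leq 4\kappa$. The component of $\xi$ orthogonal to $\zeta$ has length $d$. Therefore,
\[
	|\xi|_{L_3} \leq |\zeta|_{L_3} + d \mu(L_3)^{1/2} \leq 3 \sqrt{\kappa},
\]
and $\kappa(I) \leq |\xi|_I^2 \leq 10 \kappa$.
\end{proof}

\begin{proposition} \label{prop:cut}
For every peak $I_k$ there are points $y_k^+ \in (x_k, x_{k+2}]$ and $y_k^- \in [x_{k-1}, x_{k+1})$ such that,
for all states on the intervals involved,
\begin{equation} \label{eq:trace1}
	|Y(y_k^+)|_k \leq c \en{Y}_{t, (x_{k-1}, y_k^+)}, \qquad
	|Y(y_k^-)|_k \leq c \en{Y}_{t, (y_k^-, x_{k+2})},
\end{equation}
and
\begin{equation} \label{eq:trace2}
	|Y(y_k^\pm)|_k \leq c \, (t/r)^{6/7} \en{Y}_{r, (x_{k-1}, x_{k+2})}, \quad (0 < r \leq t).
\end{equation}
\end{proposition}
What matters in \eqref{eq:trace2} is that the exponent is less than $1$.
\begin{proof}
The definition of a peak is symmetric under reflection, so we only construct $y = y_k^+$. The boundary
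condition at $0$ plays no role here. Choose $S$ with $\det S = 1$ and $S^* G(I_k) S = t \Id$. Since
$S^{-1} J = J S^t$, we may replace $(V, Y, f_Y, r)$ by $(t^{-1/2} VS, t^{1/2} S^{-1} Y, t f_Y, r/t)$. Thus we
assume that $t = 1$ and $G(I_k) = \Id$. After a further rotation, $\xi = (1,0)^t$ in \eqref{eq:peak}.

Let $\alpha \in I_k$ satisfy $|\xi|^2_{(x_k, \alpha)} = 1/2$. Let $\beta \leq x_{k+2}$ be the largest point
with $\mu((x_{k+1}, \beta)) \leq 2^{13}$. We claim that
\begin{equation} \label{eq:nondeg}
	\kappa((\alpha, \beta)) \geq 2^{-13}.
\end{equation}
If $\beta = x_{k+2}$, this follows from $\det G(I_{k+1}) = 1$. Otherwise $G((x_{k+1}, \beta))$ has a unit
eigenvector $\eta$ with an eigenvalue at least $2^{12}$. Then $|\zeta|_{(x_{k+1}, \beta)} \leq 4$ implies
$|\langle \zeta, \eta \rangle| \leq 1/16$. This applies to $\xi'$, hence
$|\langle \xi, \eta \rangle| \leq 3/16$. If $\zeta = (\zeta_1, \zeta_2)^t$ is a unit vector with
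$|\zeta|_{(x_{k+1}, \beta)} \leq 4$, then
\[
	|\zeta_2| = |\det(\xi, \zeta)| \leq |\langle \xi, \eta \rangle| + |\langle \zeta, \eta \rangle|
	\leq \tfrac{1}{4},
\]
and so $|\zeta|_{(\alpha, x_{k+1})} \geq |\zeta_1|/\sqrt{2} - |\zeta_2| \geq 1/4$. This proves
\eqref{eq:nondeg}.

By Lemma~\ref{lem:thirds}, there are nested closed intervals $L_n \subset [\alpha, \beta]$, $n \geq 0$, with
$\mu(L_n) \leq c (2/3)^n$ and $\kappa(L_n) \geq 2^{-13} 10^{-n}$. Let $y$ be their common point. As
$\tau^2 \leq \kappa \mu$, Lemma~\ref{lem:basic}(a) gives
\[
	|Y(y)| \leq \kappa(L_n)^{-1/2} |Y(y)|_{L_n}
	\leq c \Big( 10^{n/2} \|u_Y\|_{L_n} + (2/3)^{n/2} \|f_Y\|_{L_n} \Big).
\]
Take $n$ such that $15^{-(n+1)/2} < r \leq 15^{-n/2}$. Then $10^{n/2} \leq r^{-1} (2/3)^{n/2}$. Moreover,
$(2/3)^{n/2} \leq c r^{1/7}$, because $(3/2)^7 > 15$. This proves \eqref{eq:trace2}.

To prove \eqref{eq:trace1}, let $\zeta = Y(x_k)$. By \eqref{eq:det} and the choice of $\alpha$,
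\[
	|\zeta_2| \leq |\xi|_{k-1} |\zeta|_{k-1} \leq 4 |\zeta|_{k-1}, \qquad
	|\zeta_1| / \sqrt{2} \leq |\zeta|_{(x_k, \alpha)} + |\zeta_2|.
\]
Hence, by Lemma~\ref{lem:basic}(a), $|\zeta| \leq c \en{Y}_{1, (x_{k-1}, \alpha)}$. It remains to observe that
$|Y(y) - \zeta| \leq \mu((x_k, \beta))^{1/2} \|f_Y\|_{(x_k, y)}$.
\end{proof}

\subsection{Windows}
With each non-empty block $B_j$ we associate an interval $\Omega_j$, called a \emph{window}. Its left
endpoint is $y_k^-$, where $I_k$ is the last peak to the left of $B_j$, or $0$ if there is no such peak. Its
right endpoint is $y_k^+$, where $I_k$ is the first peak to the right of $B_{j+1}$, or $\infty$ if there is no
such peak. Of any two consecutive non-empty blocks at least one is a peak. Thus, up to endpoints,
\begin{equation} \label{eq:overlap}
	B_j \cup B_{j+1} \subset \Omega_j \subset B_{j-3} \cup \ldots \cup B_{j+4}.
\end{equation}
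In particular, the windows have bounded overlap. Each of the points $y_k^\pm$ is used for at most two windows,
and these windows contain the corresponding interval from \eqref{eq:trace1}.

\begin{lemma} \label{lem:finite}
There is a subspace $\calS_j \subset \calY(\Omega_j)$ of dimension at most $16$ such that for every
$Y \in \calY(\Omega_j)$ some $Y^\circ \in \calS_j$ satisfies
$\en{Y - Y^\circ}_{t, \Omega_j} \leq c t \|f_Y\|_{\Omega_j}$.
\end{lemma}
\begin{proof}
The window is the union of at most eight intervals $B$, each of them a block or a subinterval of a cell. Let
$\calN$ consist of those $Z \in \calY(\Omega_j)$ for which, on each $B$, the function $u_Z$ is orthogonal to
all $V\xi \in L^2(B)$. This is a closed subspace of codimension at most $16$. By Lemma~\ref{lem:poincare},
$t \|f_Z\|_{\Omega_j}$ is an equivalent norm on $\calN$. Let $\calS_j$ be the set of $Y$ such that
$f_Y \perp f_Z$ for all $Z \in \calN$. Then $\calS_j \cap \calN = \{0\}$. Given $Y$, choose $Z \in \calN$
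minimising $\|f_Y - f_Z\|_{\Omega_j}$. Then $Y^\circ = Y - Z \in \calS_j$ and
$\|f_Z\|_{\Omega_j} \leq \|f_Y\|_{\Omega_j}$.
\end{proof}

\begin{lemma} \label{lem:unity}
There are linear maps $\chi_j : \calY(\Omega_j) \to \calY$ such that $\chi_j Y$ is supported in
$\overline{B_j \cup B_{j+1}}$ and $\en{\chi_j Y}_t \leq c \en{Y}_{t, \Omega_j}$. For every $Y \in \calY$ one has
$Y = \sum_j \chi_j (Y|_{\Omega_j})$ in $\calY$.
\end{lemma}
\begin{proof}
Let $j \geq 1$ and let $I_k$ be the first cell of $B_j$. Define $T_j Y$ as $0$ to the left of $I_k$, as $Y$
to the right of $I_k$, and on $I_k$ by Lemma~\ref{lem:basic}(b) with $\xi = Y(x_{k+1})$. By
Lemma~\ref{lem:basic}, $\en{T_j Y}_{t, I_k} \leq c \en{Y}_{t, I_k}$. Put $T_0 = \Id$, and $T_j = 0$ if $B_j$ is
empty. Then $\chi_j Y = T_j Y - T_{j+1} Y$, extended by zero, has the required properties.
\end{proof}

\section{The quadratic estimate} \label{sec:5}
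On $\ell^2 \oplus \ell^2$ we consider the operators
\[
	\bA = A \oplus \overline{A}, \qquad \Gamma(f, g) = (g, f).
\]
Then $\bA^* = \Gamma \bA \Gamma$. The states for $\overline{A}$ are the complex conjugates of the states for
$A$. Hence we can use the same cells, cut points and windows for both operators. In this section a state is
a pair, consisting of a state for $A$ and a state for $\overline{A}$. We apply the results of
Sections~\ref{sec:3} and~\ref{sec:4} componentwise and keep their notation, so now $\dim \calS_j \leq 32$.

We fix $F \in \ell^2 \oplus \ell^2$. The scales $t$ and $r$ run over $\{2^j : j \in \ZZ\}$. All objects from
Section~\ref{sec:4} depend on $t$, although we do not indicate it.

\subsection{The positive problem}
In this subsection $s \geq 2$, and the constants may depend on $s$. Let
\[
	U_t = \big( s + \Gamma + t^2 \bA^* \bA \big)^{-1} F,
\]
and let $Y_t$ be the state of $U_t$. Since $s + \Gamma \geq \Id$, one has
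$0 \leq \langle F, U_t \rangle \leq \|F\|^2$. Expanding the form of $s + \Gamma + (t/2)^2 \bA^* \bA$ at
$U_{t/2} - U_t$ we get
\[
	\|U_{t/2} - U_t\|^2 + \tfrac{3}{4} t^2 \|\bA U_t\|^2
	\leq \langle F, U_{t/2} \rangle - \langle F, U_t \rangle.
\]
Consequently, the numbers $d_t = \|U_{t/2} - U_t\| + t \|\bA U_t\| + t \|\bA U_{t/2}\|$ satisfy
$\sum_t d_t^2 \leq c \|F\|^2$. By Young's inequality,
\begin{equation} \label{eq:delta}
	\sum_t \delta_t^2 \leq c \|F\|^2, \quad \text{where} \quad
	\delta_t = \sum_{r \leq t} (r/t)^{1/7} d_r.
\end{equation}
On $\calY(\Omega_j)$ we define the form
\begin{equation} \label{eq:form}
	\calQ_j^s(Y, Z) = \langle (s + \Gamma) u_Y, u_Z \rangle_{\Omega_j} + t^2 \langle f_Y, f_Z \rangle_{\Omega_j}.
\end{equation}
The next lemma says that $Y_t$ almost satisfies the natural boundary conditions of this form.

\begin{lemma} \label{lem:flux}
There are numbers $\phi_j \geq 0$ with $\sum_j \phi_j^2 \leq c \delta_t^2$ such that
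\[
	\big| \calQ_j^s(Y_t, Z) - \langle F, u_Z \rangle_{\Omega_j} \big| \leq \phi_j \en{Z}_{t, \Omega_j},
	\quad (Z \in \calY(\Omega_j)).
\]
\end{lemma}
\begin{proof}
Let $w_t = t^2 \Gamma \bA U_t$. Then $w_t \in \Dom(\bA)$ and $\Gamma \bA w_t = F - (s + \Gamma) U_t$. If $W_t$
is the state of $w_t$, then
\[
	\calQ_j^s(Y_t, Z) - \langle F, u_Z \rangle_{\Omega_j}
	= \langle u_{W_t}, \Gamma f_Z \rangle_{\Omega_j} - \langle f_{W_t}, \Gamma u_Z \rangle_{\Omega_j}.
\]
We apply \eqref{eq:green} to the states $W_t$ and $\Gamma \overline{Z}$. By \eqref{eq:det} and
\eqref{eq:trace1}, the required inequality holds with
\[
	\phi_j = \frac{c}{t} \sum |W_t(y_k^\pm)|_k,
\]
where the sum runs over the (at most two) cut points which define $\Omega_j$.

As $r \to 0$, one has $w_r \to 0$. Moreover, $U_r \to (s + \Gamma)^{-1} F$, by the Spectral Theorem for
$(s+\Gamma)^{-1/2} \bA^* \bA (s+\Gamma)^{-1/2}$. Thus $\bA w_r \to 0$, and
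$W_t = \sum_{r \leq t} (W_r - W_{r/2})$ in $\calY$. Since $\en{W_r - W_{r/2}}_r \leq c r d_r$, the estimate
\eqref{eq:trace2} and Minkowski's inequality give
\[
	\Big( \sum_j \phi_j^2 \Big)^{1/2} \leq \frac{c}{t} \sum_{r \leq t} (t/r)^{6/7} r d_r = c \delta_t. \qedhere
\]
\end{proof}

\subsection{Extrapolation}
\begin{proposition} \label{prop:approx}
Let $n = 288$. There are numbers $\epsilon_t \geq 0$ with $\sum_t \epsilon_t^2 \leq c \|F\|^2$ and the following
property. For every $t$ and every non-real $s$ with $|s| \leq 1$ there is $\tilde{u} \in \Dom(\bA)$ such that
\[
	t \|\bA \tilde{u}\| \leq \frac{\epsilon_t}{|\Im s|^n}, \qquad
	\big| \langle (s + \Gamma) \tilde{u} - F, v \rangle \big|
	\leq \frac{\epsilon_t}{|\Im s|^n} \big( \|v\| + t \|\bA v\| \big), \quad (v \in \Dom(\bA)).
\]
\end{proposition}
\begin{proof}
Fix $t$. The formula \eqref{eq:form} makes sense for all $s \in \CC$, and
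$\calQ_j^2(Z,Z) \geq \en{Z}^2_{t, \Omega_j}$. Choose a basis $(Z_l)$ of $\calS_j$ which is orthonormal for
$\calQ_j^2$ and diagonalises the form $\langle u_Y, u_Z \rangle_{\Omega_j}$, with eigenvalues $\mu_l \in [0,1]$.
For $s \geq 2$, and for non-real $s$ with $|s| \leq 1$, set
\begin{equation} \label{eq:galerkin}
	X_j(s) = \sum_l \frac{\langle F, u_{Z_l} \rangle_{\Omega_j}}{1 + (s-2)\mu_l} Z_l, \qquad
	X(s) = \sum_j \chi_j X_j(s).
\end{equation}
Then $\calQ_j^s(X_j(s), Z) = \langle F, u_Z \rangle_{\Omega_j}$ for all $Z \in \calS_j$. The norm of $X_j(s)$
is at most $\|F\|_{\Omega_j}$ times a constant depending only on $s$, so $X(s) \in \calY$. Define
\[
	\Lambda_s(Z) = \big\langle (s + \Gamma) u_{X(s)} - F, u_Z \big\rangle, \quad (Z \in \calY),
\]
and
\[
	h_j(s) = \big( t f_{X(s)}|_{\Omega_j}, \ \Lambda_s \circ \chi_j \big).
\]
We regard $h_j(s)$ as an element of the direct sum of $L^2(\Omega_j; \CC^2)$ and the space of antilinear
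functionals on $(\calY(\Omega_j), \en{\cdot}_{t, \Omega_j})$.

First, let $s \in \{2, 3, \ldots, n+2\}$. Let $Y^\circ \in \calS_j$ be the approximation of $Y_t$ from
Lemma~\ref{lem:finite}, and put $Z = X_j(s) - Y^\circ$. By Lemma~\ref{lem:flux},
\begin{align*}
	\en{Z}_{t, \Omega_j}^2 \leq \calQ_j^s(Z, Z)
	&= \langle F, u_Z \rangle_{\Omega_j} - \calQ_j^s(Y_t, Z) + \calQ_j^s(Y_t - Y^\circ, Z) \\
	&\leq c \big( \phi_j + t \|\bA U_t\|_{\Omega_j} \big) \en{Z}_{t, \Omega_j}.
\end{align*}
Hence $\en{X_j(s) - Y_t}_{t, \Omega_j} \leq c (\phi_j + t \|\bA U_t\|_{\Omega_j})$. Since
$X(s) - Y_t = \sum_j \chi_j (X_j(s) - Y_t)$, we obtain $\en{X(s) - Y_t}_t \leq c \delta_t$. The equation for
$U_t$ and Lemma~\ref{lem:state} give
\[
	\Lambda_s(Z) = \big\langle (s + \Gamma)(u_{X(s)} - U_t), u_Z \big\rangle - t^2 \langle \bA U_t, f_Z \rangle.
\]
Thus $\|h_j(s)\| \leq c (\en{X(s) - Y_t}_{t, \Omega_j} + t \|\bA U_t\|_{\Omega_j})$, and
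$\sum_j \|h_j(s)\|^2 \leq c \delta_t^2$. By \eqref{eq:delta}, the numbers
\[
	\tilde{\epsilon}_t = \Big( \sum_{k=2}^{n+2} \sum_j \|h_j(k)\|^2 \Big)^{1/2}
\]
satisfy $\sum_t \tilde{\epsilon}_t^{\,2} \leq c \|F\|^2$ with an absolute constant.

Now let $s$ be non-real and $|s| \leq 1$. By \eqref{eq:overlap}, $h_j$ involves only those $X_{j'}$ for which
$|j' - j| \leq 4$. Together they contain at most $9 \cdot 32 = n$ of the fractions in \eqref{eq:galerkin}.
Therefore, Lemma~\ref{lem:rational} applies to each $h_j$, and
\[
	\Big( \sum_j \|h_j(s)\|^2 \Big)^{1/2} \leq c |\Im s|^{-n} \tilde{\epsilon}_t.
\]
The left-hand side dominates $t \|f_{X(s)}\|$. Up to a constant, it also dominates the norm of $\Lambda_s$ on
$(\calY, \en{\cdot}_t)$, because $\Lambda_s(Z) = \sum_j \Lambda_s(\chi_j Z)$. By Lemma~\ref{lem:state}, the
conclusion holds with $\tilde{u} = u_{X(s)}$ and $\epsilon_t = c \tilde{\epsilon}_t$.
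\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\sigma(A) = \CC$, there is nothing to prove. Replacing $b_n$ by $b_n - \lambda$ we may assume that
$\lambda = 0$. We apply Proposition~\ref{prop:approx} to $F = (0, f)$. Let $t = 2^{-j}$ and $z \in \Delta_j$.
Set $\Theta = \diag(1/z, 1/\overline{z})$ and
\[
	H_z = \Gamma (\Id - \Theta \bA) = \begin{pmatrix} 0 & (\Id - A/z)^* \\ \Id - A/z & 0 \end{pmatrix}.
\]
This operator is self-adjoint, $\|H_z^{-1}\| \leq K$ and $H_z^{-1} F = (R(z) f, 0)$. Thus $(s + H_z)^{-1}$ is
holomorphic in a neighbourhood of the disc $|s| \leq \rho := 1/(2K)$, and its norm on this disc is at most $2K$.

Let $s$ be non-real with $|s| = \rho$, and let $\tilde{u}$ be as in Proposition~\ref{prop:approx}. For a unit
vector $h$ put $v = (\overline{s} + H_z)^{-1} h$. Since $t/2 \leq 1/|z| \leq t$, we have
$\|v\| + t \|\bA v\| \leq cK$. Moreover,
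\[
	\big\langle (s + H_z)^{-1} F - \tilde{u}, h \big\rangle
	= \big\langle F - (s + \Gamma) \tilde{u}, v \big\rangle + \langle \Gamma \Theta \bA \tilde{u}, v \rangle.
\]
Hence $\|(s + H_z)^{-1} F - \tilde{u}\| \leq c K |\Im s|^{-n} \epsilon_t$. The vector $\tilde{u}$ does not
depend on $z$, and $|s^2 - \rho^2| = 2\rho |\Im s|$. Therefore, for $z, w \in \Delta_j$, the holomorphic
function
\[
	s \mapsto (s^2 - \rho^2)^n \big( (s + H_z)^{-1} F - (s + H_w)^{-1} F \big)
\]
is bounded by $c K \rho^n \epsilon_t$ on the circle $|s| = \rho$. The maximum principle at $s = 0$ gives
\[
	\|R(z) f - R(w) f\| \leq c K^{n+1} \epsilon_t,
\]
and the theorem follows with $N = 2n + 2$.
\end{proof}

Theorems~\ref{thm:A} and~\ref{thm:B} are deduced through the following lemma.
\begin{lemma} \label{lem:segment}
Let $\lambda \in \CC$, $|\omega| = 1$, $K \geq 1$ and $0 < \alpha < \beta < \infty$. Suppose that
$\lambda + \omega y \notin \sigma(A)$ and $\|(\lambda + \omega y - A)^{-1}\| \leq K/|y|$ for all real $y$ with
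$\alpha \leq |y| \leq \beta$. Then
\[
	\bigg\| \int_{\alpha \leq |y| \leq \beta} (\lambda + \omega y - A)^{-1} \, dy \bigg\| \leq c K^{N+1}.
\]
\end{lemma}
\begin{proof}
Let $B = i \omega^{-1} (A - \lambda)$ and
\[
	\varphi(y) = yB (y^2 + B^2)^{-1} = \tfrac{i}{2} \big( R(\lambda + \omega y) - R(\lambda - \omega y) \big).
\]
The integral in question equals $-2i \omega^{-1} \int_\alpha^\beta \varphi(y) \frac{dy}{y}$. Direct
computation shows that $\varphi = (y \partial_y)^2 \varphi + 8 \varphi^3$. Hence
\[
	\int_\alpha^\beta \varphi(y) \frac{dy}{y}
	= \big[ y \varphi'(y) \big]_\alpha^\beta + 8 \int_\alpha^\beta \varphi(y)^3 \frac{dy}{y}.
\]
Since $(z - \lambda) R'(z) = R(z) - R(z)^2$, the norm of the first term is at most $cK^2$. For the second one,
\[
	\int_\alpha^\beta |\langle \varphi(y)^3 f, g \rangle| \frac{dy}{y}
	\leq K \int_\alpha^\beta \|\varphi(y) f\| \, \|\varphi(y)^* g\| \frac{dy}{y}
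	\leq c K^{N+1} \|f\| \|g\|,
\]
by Theorem~\ref{thm:C} applied to $A$ and to $A^* = \overline{A}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:resolution}, (a) implies (b) with $K \leq \pi \sup_\lambda \|E(\lambda)\|$.

Assume (b). Necessarily $K \geq 1$. By Lemma~\ref{lem:segment}, the operators
\[
	S(x) = \frac{1}{2\pi} \int_{\alpha \leq |y| \leq \beta} (A - x - iy)^{-1} \, dy
\]
satisfy $\|S(x)\| \leq c K^{N+1}$ for all $x \in \RR$ and $0 < \alpha < \beta$. Let
$U = (A - i)(A + i)^{-1}$ and let $Q$ be a trigonometric polynomial. Write
\[
	g(x) := Q \Big( \frac{x - i}{x + i} \Big) = Q(1) + g_1(x) + g_2(x),
\]
where $g_1$ and $g_2$ are polynomials without constant terms in $(x - i)^{-1}$ and $(x + i)^{-1}$,
respectively. By the residue theorem, for $y > 0$,
\[
	\int_\RR g'(x) (A - x - iy)^{-1} dx = 2\pi i \, g_1'(A - iy), \qquad
	\int_\RR g'(x) (A - x + iy)^{-1} dx = -2\pi i \, g_2'(A + iy).
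\]
Consequently,
\[
	\int_\RR g'(x) S(x) \, dx = - \Big[ g_1(A - iy) + g_2(A + iy) \Big]_{y = \alpha}^{y = \beta}.
\]
As $\alpha \to 0$ and $\beta \to \infty$, the right-hand side tends to $Q(U) - Q(1) \Id$. Hence
\[
	\|Q(U)\| \leq |Q(1)| + c K^{N+1} \var Q.
\]
Let $\Phi$ be given by Theorem~\ref{thm:BG}. Since $\Id - U = 2i (A + i)^{-1}$ is injective, $\Phi(0) = 0$.
Thus the formula $E(-\cot(\theta/2)) = \Phi(\theta)$, $0 < \theta < 2\pi$, defines a spectral family bounded by
$c K^{N+1}$. For $z \notin \RR$, the function $(x - z)^{-1}$, written in the variable $(x-i)/(x+i)$, is
holomorphic near the unit circle and vanishes at $1$. The unit circle contains $\sigma(U)$. Applying
\eqref{eq:BG} to the partial sums of the Laurent series of this function, we obtain \eqref{eq:resolution}.
This proves (a).

It remains to compare (b) with (c). Given $m(z)$, let $\psi = q(z) + m(z) p(z)$ and
\[
	\mathcal{G}_{nk} = p_{\min\{n,k\}}(z) \, \psi_{\max\{n,k\}}.
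\]
Then $(\calA - z) \mathcal{G} e_k = e_k$. If (b) holds, then $\calA$ is proper, and we choose $m(z)$ so that
$\psi = (A - z)^{-1} e_0$. Then $\mathcal{G}$ is the matrix of $(A - z)^{-1}$, and the product in (c) is the
squared norm of a submatrix of rank one. Conversely, (c) is Muckenhoupt's condition for the weighted Hardy
inequality \cite{Muckenhoupt}. It implies that both triangular parts of $\mathcal{G}$ have norm at most
$2\sqrt{C}/|\Im z|$. So $\mathcal{G}$ is a right inverse of $\Amax - z = A - z$ of norm $O(|\Im z|^{-1})$.
Finally, $A - z$ is injective, because its adjoint $\overline{A - z}$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $P_\epsilon$ be the integral defining $P$ with the $\epsilon$-neighbourhoods of the points $\lambda_j$
removed. By Lemma~\ref{lem:segment}, these operators are uniformly bounded. Choose
$z_0 \notin \sigma(A) \cup \overline{D}$ and set $g(z) = \prod_j (z - \lambda_j)/(z - z_0)$. The bounded
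operator $g(A)$ is injective, and so is $g(A)^* = \overline{g(A)}$. Hence $g(A)$ has dense range. For
$k = 1, 2$ the function $(g(z)^k - g(A)^k)(z - A)^{-1}$ is a polynomial in $(z - z_0)^{-1}$ with operator
coefficients. Therefore,
\[
	\lim_{\epsilon \to 0} P_\epsilon g(A)^k = T_k := \frac{1}{2\pi i} \int_{\partial D} g(z)^k (z - A)^{-1} dz,
\]
where the integrand is bounded. It follows that the strong limit $P$ exists, commutes with the resolvent, and
$P g(A)^k = T_k$.

By the Neumann series, the resolvent bound persists in narrow sectors around $\partial D$ with vertices
$\lambda_j$. So in the definition of $T_1$ we may replace $\partial D$ by a nearby polygon contained in
$D \cup \{\lambda_1, \ldots, \lambda_l\}$, which meets $\partial D$ at non-zero angles. For $z \in \partial D$
and $w$ on this polygon, both $g(z)/(z - w)$ and $g(w)/(z - w)$ are bounded. Hence the resolvent identity,
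Fubini's theorem and Cauchy's formula give $T_1^2 = T_2$. Thus $(P^2 - P) g(A)^2 = 0$, that is $P^2 = P$.

For $\zeta \notin \partial D$ let
\[
	S_\zeta = \frac{1}{2\pi i} \, \mathrm{p.v.} \int_{\partial D} (\zeta - z)^{-1} (z - A)^{-1} dz.
\]
The truncated integrals are uniformly bounded, because $(\zeta - z)^{-1}$ is Lipschitz on $\partial D$, and
they converge on the range of $g(A)$. So $S_\zeta$ exists and commutes with $P$ and with the resolvent. Since
$A$ is closed, $(\zeta - A) S_\zeta = P$ for $\zeta \notin \overline{D}$, and $(\zeta - A) S_\zeta = P - \Id$
for $\zeta \in D$. This gives the assertions about the spectra.
\end{proof}

\section{Applications} \label{sec:6}
\subsection{Absolute continuity}
For real Jacobi matrices, bounds on generalised eigenvectors imply absolute continuity of the spectral
measure. Under linear resolvent growth the same holds for complex matrices.

\begin{corollary} \label{cor:ac}
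Let $A$ satisfy condition (b) of Theorem~\ref{thm:A}. Let $\Delta \subset \RR$ be an open interval such that,
for some $C > 0$,
\[
	\sum_{k=0}^n |q_k(\lambda)|^2 \leq C^2 \sum_{k=0}^n |p_k(\lambda)|^2, \quad (n \geq 0,\ \lambda \in \Delta).
\]
This is the case if \eqref{eq:bounds} holds uniformly on $\Delta$. Then there is a bounded function
$w : \Delta \to \CC$ such that
\[
	\big\langle (E(\beta) - E(\alpha)) e_n, e_k \big\rangle
	= \int_\alpha^\beta p_n(\lambda) p_k(\lambda) w(\lambda) \, d\lambda,
	\quad (\alpha, \beta \in \Delta,\ n, k \geq 0).
\]
\end{corollary}
\begin{proof}
Let $z = \lambda \pm i/t$ with $\lambda \in \Delta$ and $t > 0$. Put $\psi = (A - z)^{-1} e_0$ and
$m(z) = \psi_0$. We apply Section~\ref{sec:3} to $A - \lambda$, on an interval $I = (0, L)$ with $\tau(I) = t$,
and we write $p = p(\lambda)$, $q = q(\lambda)$. If $u = (A - z)^{-1} f$, then $u_0 = \sum_n \psi_n f_n$ by
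\eqref{eq:sym}. By Lemmas~\ref{lem:state} and~\ref{lem:basic}(a),
\[
	|u_0| \, \|p\|_I \leq \|u\| + \sqrt{2} \, t \|(A - \lambda) u\| \leq cKt \|f\|.
\]
Since $t \leq \|p\|_I \|q\|_I$, we get $\|\psi\| \leq cK \|q\|_I$. Next,
$(\calA - \lambda)(\psi - q) = \pm i \psi / t$, so the same lemmas give
$\|\psi - q - m(z) p\|_I \leq \sqrt{2} \|\psi\|$. Hence
\[
	|m(z)| \leq cK \|q\|_I / \|p\|_I \leq cKC,
\]
which is a complex version of one half of the inequality of Jitomirskaya and Last \cite{JL}.

By \eqref{eq:resolution}, $(m(x + iy) - m(x - iy))/(2\pi i)$ is the $x$-derivative of the Poisson integral of
the right-continuous function $\langle E(\cdot) e_0, e_0 \rangle$. Thus this function is Lipschitz on $\Delta$.
Let $w$ be its derivative. Since $e_n = p_n(A) e_0$, by \eqref{eq:sym} and the multiplicativity of the spectral
integral,
\[
	\big\langle (E(\beta) - E(\alpha)) e_n, e_k \big\rangle
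	= \big\langle p_k(A) p_n(A) (E(\beta) - E(\alpha)) e_0, e_0 \big\rangle
	= \int_\alpha^\beta p_n p_k w. \qedhere
\]
\end{proof}

\subsection{Bases of eigenvectors}
\begin{corollary}
Suppose that $A$ has compact resolvent and real spectrum. Then $\|(A - z)^{-1}\| = O(|\Im z|^{-1})$ if and
only if the eigenvectors, in their natural order, form a Schauder basis. That is, every $f \in \ell^2$ has a
unique expansion
\[
	f = \lim_{\alpha \to -\infty,\ \beta \to \infty} \ \sum_{\lambda \in \sigma(A) \cap (\alpha, \beta]}
	c_\lambda p(\lambda).
\]
\end{corollary}
\begin{proof}
In any such expansion $c_\lambda p(\lambda) = \Pi_\lambda f$, where $\Pi_\lambda$ is the Riesz projection at
$\lambda$. This gives uniqueness. Assume the resolvent bound and let $E$ be given by Theorem~\ref{thm:A}.
By \eqref{eq:resolution}, the $x$-derivative of the Poisson integral of $E$ tends to zero locally uniformly on
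$\RR \setminus \sigma(A)$. So $E$ is constant between consecutive eigenvalues. Its jump at $\lambda$ takes
values in $\Ker(A - \lambda) = \CC p(\lambda)$, and the expansion follows. Conversely, if the expansions
exist, then $E(\lambda) = \sum_{\mu \leq \lambda} \Pi_\mu$ is a spectral family by the uniform boundedness
principle. It satisfies \eqref{eq:resolution} on the eigenvectors, hence everywhere.
\end{proof}

\subsection{Sectorial matrices}
\begin{corollary}
Suppose that $A$ is injective, $\sigma(A) \cap (-\infty, 0) = \emptyset$ and
$\sup_{y > 0} y \|(A + y)^{-1}\| < \infty$. Then $A$ has a bounded $H^\infty$ functional calculus on a sector.
\end{corollary}
\begin{proof}
For $\lambda = 0$ we have $R(-2y) - R(-y) = g(A/y)$, where $g(x) = x(1 + x)^{-1}(2 + x)^{-1}$.
Theorem~\ref{thm:C} gives $\int_0^\infty \|g(A/y) f\|^2 \frac{dy}{y} \leq C \|f\|^2$, and the same estimate for
$A^*$. By McIntosh's theorem \cite{McIntosh}, these two estimates together are equivalent to the assertion.
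\end{proof}

\subsection{Sharpness of Theorem~\ref{thm:A}}
The following construction combines complex Riesz products with polynomial mappings of orthogonality
measures (compare \cite{GVA}).

\begin{proposition} \label{prop:sharp}
There is a bounded complex Jacobi matrix which has a spectral resolution but is not similar to a normal
operator.
\end{proposition}
\begin{proof}
For $j \geq 1$ let $\rho_j = \sqrt{1 + j^{-2}}$ and
\[
	S_j = \begin{pmatrix} i/j & \rho_j \\ \rho_j & -i/j \end{pmatrix}, \qquad
	P_j^\pm = \tfrac{1}{2} (\Id \pm S_j).
\]
Then $S_j^2 = \Id$, $\|S_j\| = \rho_j + 1/j$ and $\|P_j^\pm\| = \rho_j$. The functions $1$ and
$(\omega - i/j)/\rho_j$ of $\omega = \pm 1$ are orthonormal for the bilinear form with the weights
$(1 + i\omega/j)/2$. If $T_j$ is the matrix having them as columns, then $S_j = T_j^{-1} \diag(\omega) T_j$.

We construct by induction distinct real nodes $x_\omega$, $\omega \in \{\pm 1\}^k$, such that the bilinear form
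\[
	(g, h) \mapsto \sum_\omega g(x_\omega) h(x_\omega) \prod_{j=1}^k \frac{1 + i\omega_j/j}{2}
\]
has orthonormal polynomials $\pi_n$ of degrees $n = 0, \ldots, 2^k - 1$. Setting
$O_k = (\pi_n(x_\omega))_{\omega, n}$ we then obtain a symmetric tridiagonal matrix
$A_k = O_k^{-1} \diag(x_\omega) O_k$ whose entries next to the diagonal are non-zero. For $k = 0$ we take the
single node $0$.

Given the nodes of order $k$, let $\Xi(x) = \prod_\omega (x - x_\omega)$. For small $\epsilon > 0$ let
$x_{(\omega, \pm 1)}$ be the solution of $\Xi(x) = \pm \epsilon$ close to $x_\omega$. The polynomials
\[
	\pi_n \quad \text{and} \quad \frac{\pi_n}{\rho_{k+1}} \Big( \frac{\Xi}{\epsilon} - \frac{i}{k+1} \Big),
	\quad (0 \leq n < 2^k),
\]
have degrees $0, \ldots, 2^{k+1} - 1$. As $\epsilon \to 0$, the matrix of their values at the new nodes tends to
$O_k \otimes T_{k+1}$, so their Gram matrix tends to $\Id$. Hence the Gram--Schmidt process can be carried out,
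and
\[
	O_{k+1} \to O_k \otimes T_{k+1}, \qquad A_{k+1} \to A_k \oplus A_k.
\]
Let $\tilde{A}_k = A_k \oplus A_k \oplus \ldots$ act on $\ell^2$. At each step we fix a polynomial $g_k$ with
$|g_k| \leq 2$ on $[-1,1]$ and $g_k(x_\omega) = \omega_1 \cdots \omega_k$. Choosing the successive values of
$\epsilon$ small enough, we arrange that
\begin{enumerate}[(i)]
\item $\|\tilde{A}_{k+1} - \tilde{A}_k\| \leq 2^{-k-1}$, the limit $A$ has $a_n \neq 0$ for all $n$, and
$\|g_k(A) - g_k(\tilde{A}_k)\| \leq 1$;
\item the descendants of distinct nodes of the same order lie in disjoint intervals;
\item $\|(O_k \otimes T_{k+1})^{-1} O_{k+1} - \Id\| \leq 2^{-k-3}$.
\end{enumerate}
By (iii), $O_k = (T_1 \otimes \cdots \otimes T_k) M_k$ with $\|M_k\| \leq 2$ and $\|M_k^{-1}\| \leq 2$.

The spectral projection of $A_k$ for a half-line is $M_k^{-1} \Pi M_k$, where $\Pi$ is the sum of
$P_1^{\omega_1} \otimes \cdots \otimes P_k^{\omega_k}$ over the nodes $x_\omega$ in this half-line. By (ii),
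either $\Pi$ or $\Id - \Pi$ equals $P_1^\pm \otimes \Pi'$, where $\Pi'$ is a sum of the same kind in the
remaining factors. In a Hilbert space $\|\Pi\| = \|\Id - \Pi\|$ for every projection $\Pi \neq 0, \Id$. Thus, by
induction, $\|\Pi\| \leq \prod_{j \geq 1} \rho_j < \infty$. So the operators $\tilde{A}_k$ satisfy condition (b)
of Theorem~\ref{thm:A} with a common constant, and so does their limit. Hence $A$ has a spectral resolution,
and $\sigma(A) \subset [-1,1]$.

On the other hand, $g_k(A_k) = M_k^{-1} (S_1 \otimes \cdots \otimes S_k) M_k$. Therefore,
\[
	\|g_k(A)\| \geq \frac{1}{4} \prod_{j=1}^k \Big( 1 + \frac{1}{j} \Big) - 1 = \frac{k+1}{4} - 1.
\]
Since $|g_k| \leq 2$ on $\sigma(A)$, the operator $A$ is not similar to a normal one.
\end{proof}

\end{document}
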